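\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dz}{\,\mathrm dz}
\newcommand{\dk}{\,\mathrm dk}
\newcommand{\Er}{E_{\mathrm r}}

\title{A short existence proof for energy-minimising\\ hydroelastic solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groves, Hewer and Wahl\'en showed that the energy of a two-dimensional fluid of finite depth
covered by an elastic sheet attains its minimum at each small prescribed value $2\mu$ of the
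impulse, and that minimising sequences are precompact up to translations, provided that the
associated nonlinear Schr\"odinger equation is focussing. This note gives a short, self-contained
proof of their theorem. We minimise the ratio of energy to impulse over all states whose impulse
is at most $2\mu$, and use a single scaling identity to show that the constraint is saturated.
The argument needs no analysis of the Dirichlet--Neumann operator, no Palais--Smale sequences
and no strict sub-additivity inequality.
\end{abstract}

\section{Introduction}

\subsection{The hydrodynamic problem}

A layer of ideal fluid occupying the region $0<y<1+\eta(x,t)$ moves irrotationally under gravity
and is covered by a thin ice sheet, for which we adopt the Cosserat model of Plotnikov and
Toland \cite{PT}. In dimensionless variables the velocity potential $\phi$ is harmonic, has
vanishing normal derivative on the bed, and satisfies
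\[
\phi_y=\eta_t+\phi_x\eta_x,\qquad
\phi_t+\tfrac12|\nabla\phi|^2+\eta+\gamma\big(\kappa_{ss}+\tfrac12\kappa^3\big)=0
\qquad\text{on } y=1+\eta.
\]
Here $\kappa$ and $s$ are the curvature and arc length of the surface, and $\gamma>0$ measures
the stiffness of the sheet. Solitary waves are critical points of the energy $\mathcal E$ on a
level set of the impulse $\mathcal I$, where
\[
\mathcal E(\eta,\Phi)=\frac12\int_\R\Big(\Phi G(\eta)\Phi+\eta^2
 +\frac{\gamma\eta_{xx}^2}{(1+\eta_x^2)^{5/2}}\Big)\dx,\qquad
\mathcal I(\eta,\Phi)=\int_\R\eta_x\Phi\dx,
\]
$\Phi$ is the surface value of $\phi$ and $G(\eta)$ is the Dirichlet--Neumann operator. By
Dirichlet's principle, $\int\Phi G(\eta)\Phi\dx$ is the least value of
$\iint|\nabla\phi|^2\dx\dy$ among functions in the fluid domain with surface value $\Phi$.

We write $\|\cdot\|_s$ and $\|\cdot\|_{1,\infty}$ for the norms of $H^s(\R)$ and
$W^{1,\infty}(\R)$, and $H_\star^{1/2}(\R)$ for the completion of the Schwartz class in the norm
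$(\int(1+k^2)^{-1/2}k^2|\hat\Phi|^2\dk)^{1/2}$. Fix $h_0\in(0,1)$ and any open ball $U$ about the
origin in $H^2(\R)$ whose elements satisfy $1+\eta>h_0$, and let
\[
S_\mu=\{(\eta,\Phi)\in U\times H_\star^{1/2}(\R):\mathcal I(\eta,\Phi)=2\mu\}.
\]
Our purpose is to prove the main theorem of Groves, Hewer and Wahl\'en \cite{GHW}. The numbers
$A_3$ and $A_4$ in its hypothesis are the functions of $\gamma$ defined in \eqref{A34} below. The
constants implicit in the symbol $\lesssim$ depend only upon $\gamma$ and $U$.

\begin{theorem}\label{main}
Suppose that $\frac12A_3+A_4<0$, as is the case for every $\gamma\ge\frac1{32}$, and that $\mu>0$
is sufficiently small.
\begin{enumerate}
\item The functional $\mathcal E$ attains its infimum over $S_\mu$. Every member $(\eta,\Phi)$ of
the set $D_\mu$ of minimisers satisfies $\|\eta\|_2\lesssim\mu^{1/2}$, and $\eta$ belongs to
$H^4(\R)$, indeed to $H^s(\R)$ for every $s$.
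\item Every minimising sequence for $\mathcal E$ over $S_\mu$ has a subsequence which, after
suitable translations in $x$, converges in $H^2(\R)\times H_\star^{1/2}(\R)$ to a member of
$D_\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) is the property from which the conditional energetic stability of $D_\mu$ is deduced in
\cite{GHW}. That paper also contains a second theorem, on the limiting shape of the minimisers as
$\mu\downarrow0$, which is not treated here.
\end{remark}

The proof in \cite{GHW} adapts the theory of Groves and Wahl\'en \cite{GW} for gravity--capillary
waves, which builds on work by Buffoni \cite{Bu}. It eliminates $\Phi$ and applies the
concentration-compactness principle to the resulting nonlocal functional. From \cite{GW} it takes
the analyticity, pseudolocality and gradient estimates for that functional, and it obtains strict
sub-additivity by a bootstrap in weighted norms for approximate critical points, followed by an
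asymptotic evaluation of their cubic and quartic terms.

We use none of these results. Keeping the potential as an unknown makes the functionals local and
explicit. Relaxing the constraint to $\mathcal I\le2\mu$ and minimising $\mathcal E/\mathcal I$
reduces compactness to one assertion about exact critical points, which is proved in
Section~\ref{saturation}. The values of $A_3$ and $A_4$ enter only through a test function.

Several ingredients are borrowed. The ratio of two conserved quantities is central to Benci and
Fortunato's theory of solitons \cite{BF}, an inequality constraint is used in place of an equality
by Bieganowski and Mederski \cite{BM}, and Bellazzini and Siciliano \cite{BS} exclude dichotomy by
rescaling a weak limit which is itself a minimiser. The form of the test function and the
decomposition in frequency are those of \cite{GHW,GW}. The step which replaces their
sub-additivity theory is to rescale the two frequency components at different rates.

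\subsection{Heuristics}

A linear wave with wavenumber $k$ travels with speed $\nu(k)$, where
\[
\nu(k)^2=\frac{1+\gamma k^4}{f(k)},\qquad f(k)=|k|\coth|k|.
\]
Since $\nu(0)=1$, $\nu(k)<1$ for small $k\neq0$ and $\nu(k)\to\infty$ as $|k|\to\infty$, the
minimum $\nu_0<1$ of $\nu$ is attained at some $k_0>0$. The function
$g(k)=1+\gamma k^4-\nu_0^2f(k)$ satisfies $g(k_0)=g'(k_0)=0$. Moreover
$f(k)=1+\sum_{n\ge1}2k^2/(k^2+n^2\pi^2)$ is a concave function of $k^2$, so that
$g(k)-\gamma(k^2-k_0^2)^2$ is a convex function of $k^2$ with a double zero at $k_0^2$. Hence
\begin{equation}\label{g}
g(k)\ge\gamma(k^2-k_0^2)^2,\qquad k\in\R.
\end{equation}
Small solitary waves are expected to be wave packets with carrier wavenumber $k_0$, whose envelope
obeys a cubic Schr\"odinger equation. This equation is focussing when $\frac12A_3+A_4<0$, where
\begin{equation}\label{A34}
A_3=-\frac{2B_0^2}{3g(0)}-\frac{B_2^2}{3g(2k_0)},\qquad
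A_4=-\tfrac5{12}\gamma k_0^6-\tfrac16\nu_0^2f_1\big(f_1(f_2+2)-3k_0^2\big)
\end{equation}
and
\[
f_j=f(jk_0),\qquad B_j=\nu_0^2\big(f_1f_j+\tfrac12f_1^2-\tfrac12(j+1)k_0^2\big).
\]
(The numbers $B_0$ and $B_2$ are called $A_3^2$ and $A_3^1$ in \cite{GHW}.)

\begin{remark}
Because $f'<1$, we have $4\gamma k_0^3=\nu_0^2f'(k_0)<1$. If $\gamma\ge\frac1{32}$, then $k_0<2$
and $f_1(f_2+2)\ge2k_0^2+2k_0>3k_0^2$. Thus $A_4<0$, while $A_3\le0$ by \eqref{g}, which proves
the claim about $\gamma$ in Theorem~\ref{main}. According to the numerical computations in
\cite{GHW}, the hypothesis $\frac12A_3+A_4<0$ holds for all $\gamma>3.37\times10^{-10}$.
\end{remark}

The following picture motivates our argument. A wave packet consists of a carrier $w_1$ and a
smaller part $w_2$ which is driven quadratically by $w_1$. Along the curve $aw_1+a^2w_2$ the
functional $\mathcal E-\lambda\mathcal I$ is approximately $\alpha a^2+\beta a^4$, with $\alpha>0$
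if $\lambda<\nu_0$. Such a function has no double zero at $a=1$. A minimiser of
$\mathcal E/\mathcal I$ with value $\lambda$ and $\mathcal I<2\mu$ would produce one, so the
constraint should be saturated and no impulse should be left to escape to infinity.

\section{The constrained minimisation problem}

Let $\Sigma=\R\times(0,1)$, and let $V$ be the Hilbert space of functions $u(x,z)$ with
$\nabla u\in L^2(\Sigma)$, taken modulo constants. The set $C_0^\infty(\overline\Sigma)$ is dense
in $V$, as one sees by treating the $z$-average of $u$ and the remainder, which lies in
$H^1(\Sigma)$, separately. The elementary inequality
\begin{equation}\label{trace}
|k|\tanh|k|\,|v(1)|^2\le\int_0^1\big(k^2|v|^2+|v'|^2\big)\dz,
\end{equation}
in which equality holds for $v=\cosh kz$, shows that $u\mapsto u|_{z=1}$ maps $V$ continuously
onto $H_\star^{1/2}(\R)$. For $w=(\eta,u)$ in $X=H^2(\R)\times V$ we write
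\[
p=p(w)=(\eta,\gamma^{1/2}\eta_{xx},u_x,u_z),\qquad \|w\|^2=\int_\Sigma|p|^2;
\]
this norm is equivalent to the product norm. On the open subset $Y=U\times V$ of $X$ define
\[
E(w)=\frac12\int_\Sigma \mathsf A(z,\eta,\eta_x)\,p\cdot p,\qquad
I(w)=\int_\Sigma(z\eta_xu_z-\eta u_x),
\]
where $\mathsf A$ is the block-diagonal matrix
\[
\mathsf A=\begin{pmatrix}1&0\\0&(1+\eta_x^2)^{-5/2}\end{pmatrix}\oplus
\begin{pmatrix}1+\eta&-z\eta_x\\-z\eta_x&(1+z^2\eta_x^2)/(1+\eta)\end{pmatrix}.
\]
The substitution $u(x,z)=\phi(x,(1+\eta)z)$ in Dirichlet's principle and an integration by parts
give
\begin{equation}\label{lift}
\mathcal E(\eta,\Phi)=\min\{E(\eta,u):u|_{z=1}=\Phi\},\qquad
\mathcal I(\eta,u|_{z=1})=I(\eta,u).
\end{equation}
Observe that $I$ is a bounded quadratic form on the whole of $X$. In what follows hats denote
Fourier transforms in $x$, and $|\cdot|_z$ is the norm of $L^2(0,1)$.

\begin{lemma}\label{basic}\quad
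\begin{enumerate}
\item The functional $E:Y\to\R$ is smooth and satisfies
\[
\|w\|^2\lesssim E(w)\lesssim\|w\|^2,\qquad
\big|E(w)-\tfrac12\|w\|^2\big|\lesssim\|\eta\|_{1,\infty}\|w\|^2 .
\]
\item The quadratic form $Q(w)=\frac12\|w\|^2-\nu_0I(w)$ satisfies
\[
Q(w)\gtrsim\int_\R\min\{1,(|k|-k_0)^2\}\,|\hat p(k)|_z^2\dk,\qquad w\in X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta\in U$ the values of $(\eta,\eta_x)$ lie in a fixed compact rectangle in
$(-1,\infty)\times\R$. There $\mathsf A$ is smooth and positive definite (its second block has
determinant one and positive trace), and $\mathsf A(z,0,0)$ is the identity. Since $H^2(\R)$ is
embedded in $W^{1,\infty}(\R)$, part (i) follows.

For part (ii) we may take $u\in C_0^\infty(\overline\Sigma)$. Inequality \eqref{trace} gives
\[
|k\,\hat\eta(k)\,\hat u(k,1)|\le f(k)^{1/2}|\hat\eta|\,|\widehat{\nabla u}|_z
\le\frac{(1+\gamma k^4)|\hat\eta|^2+|\widehat{\nabla u}|_z^2}{2\nu(k)}
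=\frac{|\hat p|_z^2}{2\nu(k)},
\]
so that $Q(w)\ge\frac12\int(1-\nu_0/\nu(k))|\hat p|_z^2\dk$. Finally
$2(1-\nu_0/\nu)\ge1-\nu_0^2/\nu^2=g(k)/(1+\gamma k^4)$, and \eqref{g} applies.
\end{proof}

The next result is a one-sided version of the splitting lemma of Brezis and Lieb \cite{BL}. Fix
$\rho>0$ so that $Y$ contains the ball of radius $3\rho$ about the origin in $X$.

\begin{lemma}\label{split}
Suppose that $w_n\rightharpoonup w$ in $X$ and $\|w_n\|\le\rho$.
\begin{enumerate}
\item If $\limsup E(w_n)\le E(w)$, then $w_n\to w$ in $X$.
\item There are $\tilde w_n\in Y$ such that
\[
E(w_n)\ge E(w)+E(\tilde w_n)+o(1),\qquad I(w_n)=I(w)+I(\tilde w_n)+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v_n=w_n-w=(\xi_n,\psi_n)$, $p_n=p(v_n)$ and $\mathsf A_n=\mathsf A(z,\eta_n,\eta_{nx})$.
The matrices $\mathsf A_n$ are bounded and converge locally uniformly to
$\mathsf A(z,\eta,\eta_x)$, so $\mathsf A_np(w)$ converges strongly in $L^2(\Sigma)$. Since
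$p_n\rightharpoonup0$, it follows that
\[
E(w_n)=E(w)+\frac12\int_\Sigma\mathsf A_np_n\cdot p_n+o(1),\qquad I(w_n)=I(w)+I(v_n)+o(1).
\]
The first formula yields (i).

Normalise $\psi_n$ to have mean zero over $(0,1)^2$. By the theorems of Poincar\'e and Rellich,
the norms of $\xi_n$, $\xi_{nx}$ in $(L^2\cap L^\infty)(-R,R)$ and of $\psi_n$ in
$L^2((-R,R)\times(0,1))$ tend to zero for each $R$. They therefore also tend to zero for $R=R_n$,
if $R_n\to\infty$ slowly enough. Choose a smooth function $\chi:\R\to[0,1]$ which equals $0$ on
$(-\infty,-1]$ and $1$ on $[0,\infty)$, and set $\chi_n(x)=\chi(|x|-R_n)$ and
$\tilde w_n=\chi_nv_n$. Then
\[
p(\tilde w_n)-\chi_np_n\to0\ \text{ in }L^2(\Sigma),\qquad I(\tilde w_n)-I(v_n)\to0,
\]
and in particular $\tilde w_n\in Y$ for large $n$. On the support of $\chi_n$ the function
$\chi_n\xi_n-\eta_n=(\chi_n-1)\xi_n-\eta$ and its derivative tend uniformly to zero. Hence
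\[
2E(\tilde w_n)=\int_\Sigma\chi_n^2\,\mathsf A_np_n\cdot p_n+o(1)
\le\int_\Sigma\mathsf A_np_n\cdot p_n+o(1),
\]
which proves (ii).
\end{proof}

We shall study the quantity
\[
\lambda_\mu=\inf\Big\{\frac{E(w)}{I(w)}:w\in Y,\ 0<I(w)\le2\mu\Big\},
\]
which is positive by Lemma~\ref{basic}(i). The following proposition is the only place where the
sign of $\frac12A_3+A_4$ matters. Its first step is Whitham's averaging of Luke's Lagrangian over
a Stokes wave \cite[Chapter 16]{Wh}.

\begin{proposition}\label{test}
If $\frac12A_3+A_4<0$, then $\nu_0-\lambda_\mu\gtrsim\mu^2$ for all sufficiently small $\mu>0$.
\end{proposition}

\begin{proof}
We work in the physical variables, with $u(x,z)=\phi(x,(1+\eta)z)$. Suppose that $\eta$ is smooth
and compactly supported and that $\phi$ is smooth on $\R\times[0,2]$ with compactly supported
gradient. Differentiating $\int_1^{1+\eta}\phi\dy$ with respect to $x$ shows that
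$I=-\int_\R\int_1^{1+\eta}\phi_x\dy\dx$. Thus $E-\nu_0I=\int_\R\Lambda\dx$, where
\[
\Lambda=\frac12\int_0^1|\nabla\phi|^2\dy+\int_1^{1+\eta}\big(\nu_0\phi_x+\tfrac12|\nabla\phi|^2\big)\dy
+\frac{\eta^2}2+\frac{\gamma\eta_{xx}^2}{2(1+\eta_x^2)^{5/2}}.
\]
The terms of degree two, three and four in the Taylor expansion of $\Lambda$ are
\begin{align*}
\Lambda_2&=\tfrac12\textstyle\int_0^1|\nabla\phi|^2\dy+\nu_0\eta\phi_x+\tfrac12(\eta^2+\gamma\eta_{xx}^2),\\
\Lambda_3&=\tfrac12\eta|\nabla\phi|^2+\tfrac12\nu_0\eta^2\phi_{xy},\\
\Lambda_4&=\tfrac12\eta^2\nabla\phi\cdot\nabla\phi_y+\tfrac16\nu_0\eta^3\phi_{xyy}
 -\tfrac54\gamma\eta_x^2\eta_{xx}^2,
\end{align*}
where derivatives of $\phi$ outside the integral are evaluated at $y=1$.

\emph{Step 1: a periodic wave.} Put $\theta=k_0x$ and, with a constant amplitude $a$,
\begin{equation}\label{ansatz}
\eta=a\cos\theta+a^2(b_0+b_2\cos2\theta),\qquad \phi=a\varphi_1+a^2(d_0\varphi_0+d_2\varphi_2),
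\end{equation}
where $\varphi_0=-\nu_0x$ and $\varphi_j=-\nu_0\sin j\theta\,\cosh(jk_0y)/\sinh(jk_0)$ for
$j=1,2$. At $y=1$ we have
\[
\varphi_{jx}=-\nu_0f_j\cos j\theta,\qquad \varphi_{jy}=-\nu_0jk_0\sin j\theta,\qquad
\varphi_{jxy}=-\nu_0j^2k_0^2\cos j\theta,\qquad j=0,1,2,
\]
and $\varphi_{1yy}=k_0^2\varphi_1$. Let $\langle\cdot\rangle$ denote the mean over a period and
$\sigma_j=\langle\cos^2j\theta\rangle$, so that $\sigma_0=1$, $\sigma_1=\sigma_2=\frac12$ and
$\langle\int_0^1|\nabla\varphi_j|^2\dy\rangle=\sigma_j\nu_0^2f_j$. The coefficient of $a^2$ in
$\langle\Lambda\rangle$ is $\frac14g(k_0)=0$, the terms of order $a^3$ have mean zero, and
\begin{align*}
\langle\Lambda_2\rangle&=\tfrac12a^4\sum_{j=0,2}\sigma_j\big(g(jk_0)b_j^2+\nu_0^2f_j(d_j-b_j)^2\big),\\
\langle\Lambda_3\rangle&=\tfrac12a^4\nu_0^2\sum_{j=0,2}\sigma_j
 \big(\tfrac12(f_1^2-(j+1)k_0^2)b_j+f_1f_jd_j\big)+O(a^5),\\
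\langle\Lambda_4\rangle&=a^4\big(\tfrac3{16}\nu_0^2k_0^2f_1-\tfrac5{32}\gamma k_0^6\big)+O(a^5).
\end{align*}
With $d_j=b_j-\frac12f_1$ the coefficient of $a^4$ in $\langle\Lambda_2+\Lambda_3\rangle$ becomes
\[
\tfrac12\sum_{j=0,2}\sigma_j\big(g(jk_0)b_j^2+B_jb_j-\tfrac14\nu_0^2f_1^2f_j\big).
\]
Choosing $b_j=-B_j/(2g(jk_0))$ and comparing with \eqref{A34}, we obtain
\[
\langle\Lambda\rangle=\tfrac38\big(\tfrac12A_3+A_4\big)a^4+O(a^5).
\]

\emph{Step 2: modulation.} In \eqref{ansatz} take $a=\varepsilon Z(\varepsilon x)$ with
$Z\in C_0^\infty(\R)$, and replace $a^2\varphi_0$ by $-\nu_0\int_0^xa^2$. The resulting pair $w$
lies in $Y$ for small $\varepsilon$, and $\Lambda$ is supported in an interval of length
$O(\varepsilon^{-1})$. Up to an error $O(\varepsilon^5)$, it is a linear combination of
\[
a^2,\quad a^3,\quad a^4,\quad aa_x,\quad a^2a_x,\quad a_x^2,\quad aa_{xx},
\]
whose coefficients are trigonometric polynomials in $\theta$ which do not depend upon $Z$ or
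$\varepsilon$. Repeated integration by parts shows that replacing these coefficients by their
means alters $\int\Lambda\dx$ by $O(\varepsilon^N)$ for every $N$. The first three means were
computed in Step 1, the functions $aa_x$ and $a^2a_x$ have integral zero, and
$\int aa_{xx}=-\int a_x^2$. There is therefore a constant $\beta$, independent of $Z$, such that
\[
E(w)-\nu_0I(w)=\varepsilon^3\int_\R\Big(\beta(Z')^2+\tfrac38\big(\tfrac12A_3+A_4\big)Z^4\Big)
+O(\varepsilon^4).
\]
In the same way $I(w)=\frac12\nu_0f_1\varepsilon\int Z^2+O(\varepsilon^2)$. Fix $Z$ to be so large
a multiple of a non-zero function that the coefficient of $\varepsilon^3$ is negative, and choose
$\varepsilon$ proportional to $\mu$ so that $I(w)=\mu+O(\mu^2)$. Then $0<I(w)\le2\mu$ and
$\nu_0-E(w)/I(w)\gtrsim\mu^2$.
\end{proof}

Regularity follows from translation invariance by the `parameter trick' of Angenent \cite{An}.

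\begin{lemma}\label{reg}
Suppose that $\|w\|$ is sufficiently small and $\dd E[w]=\nu\,\dd I[w]$ for some $\nu\in\R$. Then
$\eta\in H^s(\R)$ for every $s$.
\end{lemma}

\begin{proof}
Let $E'$ and $L$ be the gradients of $E$ and $I$ with respect to the inner product of $X$. Both
commute with the translations $\tau_h:w\mapsto w(\cdot+h)$. The derivative of $E'$ at the origin
is the identity, so $E'$ is a smooth diffeomorphism of a ball about the origin onto an open set.
If $w$ lies in this ball, then so does $\tau_hw$, and
\[
\tau_hw=(E')^{-1}(\nu\,\tau_hLw),\qquad h\in\R.
\]
The operator $L$ is linear and bounded. So is $\partial_xL$, because $I(\eta,u)$ is a bounded
bilinear form on $H^1(\R)\times V$ and therefore
\[
|\dd I[w](v_x)|=|I(\xi_x,u)-I(\eta_x,\psi)|\lesssim\|w\|\|v\|
\]
for smooth, compactly supported $v=(\xi,\psi)$. Consequently, if $h\mapsto\tau_hw$ is a $C^j$ curve
in $X$, then $h\mapsto\tau_hLw$ is of class $C^{j+1}$, and hence so is $h\mapsto\tau_hw$. Induction
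from $j=0$ shows that $\partial_x^jw\in X$ for every $j$.
\end{proof}

We can now solve the relaxed problem. The proof uses one further fact, Theorem~\ref{key}, which is
established independently in Section~\ref{saturation}.

\begin{theorem}\label{relaxed}
Suppose that $\frac12A_3+A_4<0$ and $\mu>0$ is sufficiently small. Let $w_n\in Y$ satisfy
$0<I(w_n)\le2\mu$ and $E(w_n)/I(w_n)\to\lambda_\mu$. After translations, a subsequence of
$\{w_n\}$ converges in $X$ to some $w\in Y$ with $I(w)=2\mu$ and $E(w)=2\lambda_\mu\mu$.
\end{theorem}

\begin{proof}
Write $\lambda=\lambda_\mu$ and $F=E-\lambda I$, so that $F\ge0$ on $\{v\in Y:I(v)\le2\mu\}$.
Observe that
\begin{equation}\label{sublevel}
v\in Y,\ E(v)\le2\lambda\mu\quad\Longrightarrow\quad I(v)\le2\mu\ \text{ and }\ F(v)\ge0.
\end{equation}
Indeed, if $I(v)>2\mu$, then multiplying the second component of $v$ by $2\mu/I(v)$ gives a state
with impulse $2\mu$ and energy less than $2\lambda\mu$, contrary to the definition of $\lambda$.
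By hypothesis $F(w_n)\to0$ and $\limsup E(w_n)\le2\lambda\mu<2\nu_0\mu$. In particular
$\|w_n\|\lesssim\mu^{1/2}$, and thus $\|w_n\|\le\rho$, for large $n$.

\emph{There is a non-zero weak limit.} If $\|\eta_n\|_{1,\infty}\to0$, then Lemma~\ref{basic}
gives
\[
(1+o(1))E(w_n)=\tfrac12\|w_n\|^2\ge\nu_0I(w_n),
\]
so that $\lambda\ge\nu_0$, contradicting Proposition~\ref{test}. After translating and passing to
a subsequence, we may therefore assume that $|\eta_n(0)|+|\eta_{nx}(0)|$ is bounded away from zero
and that $w_n\rightharpoonup w$. Clearly $w\neq0$ and $\|w\|\lesssim\mu^{1/2}$.

\emph{The limit minimises the ratio.} Let $\tilde w_n$ be given by Lemma~\ref{split}(ii). Then
$E(w)+\limsup E(\tilde w_n)\le2\lambda\mu$ and $E(w)>0$, so \eqref{sublevel} applies to $w$ and,
for large $n$, to $\tilde w_n$. Hence $I(w)\le2\mu$ and
\[
0\le F(w)\le F(w)+F(\tilde w_n)\le F(w_n)+o(1)\to0,
\]
that is, $F(w)=0$.

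\emph{The limit carries all the impulse.} If $I(w)<2\mu$, then $w$ minimises $F$ over an open set,
so that $\dd F[w]=0$. Theorem~\ref{key} yields $\nu_0-\lambda\lesssim\mu^{5/2}$, which contradicts
Proposition~\ref{test} for small $\mu$. Thus $I(w)=2\mu$ and
$E(w)=2\lambda\mu\ge\limsup E(w_n)$, and Lemma~\ref{split}(i) shows that $w_n\to w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{lift} and Theorem~\ref{relaxed}, the infimum of $\mathcal E$ over $S_\mu$ is attained
and equals $2\lambda_\mu\mu$. Given a minimising sequence $\{(\eta_n,\Phi_n)\}$, let $u_n$ realise
the minimum in \eqref{lift}. Theorem~\ref{relaxed} applies to $w_n=(\eta_n,u_n)$, and taking traces
at $z=1$ gives part (ii). In the same way each member of $D_\mu$ lifts to a minimiser $w$ of $E$
over $\{v\in Y:I(v)=2\mu\}$, for which $\|w\|^2\lesssim E(w)<2\nu_0\mu$. Since
$\dd I[w](w)=4\mu\ne0$, there is a Lagrange multiplier, and Lemma~\ref{reg} completes the proof of
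part (i).
\end{proof}

\section{Saturation of the constraint}\label{saturation}

It remains to show that a small critical point of $E-\lambda I$ can lie at level zero only if
$\lambda$ is very close to $\nu_0$. In this section $\gamma>0$ is arbitrary. Write
$E(w)=\frac12\|w\|^2+E_3(w)+\Er(w)$, where
\[
E_3(w)=\frac12\int_\Sigma\big(\eta u_x^2-2z\eta_xu_xu_z-\eta u_z^2\big),\qquad
\Er(w)=\frac12\int_\Sigma\mathsf R(z,\eta,\eta_x)\,p\cdot p,
\]
and $\mathsf R$ is the difference between $\mathsf A$ and its first-order Taylor polynomial in
$(\eta,\eta_x)$. Thus $\mathsf R$ vanishes to second order at $(\eta,\eta_x)=0$. By Euler's
identity for its quadratic part,
$\eta\,\partial_\eta\mathsf R+\eta_x\partial_{\eta_x}\mathsf R-2\mathsf R$ vanishes to third order.
For $w\in Y$ and $v\in X$ it follows that
\begin{equation}\label{rem}
\begin{gathered}
|\Er(w)|\lesssim\|\eta\|_{1,\infty}^2\|w\|^2,\qquad
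|\dd\Er[w](v)|\lesssim\|\eta\|_{1,\infty}\|w\|^2\|v\|,\\
|\dd\Er[w](w)-4\Er(w)|\lesssim\|\eta\|_{1,\infty}^3\|w\|^2.
\end{gathered}
\end{equation}
Let $T$ be the bounded symmetric trilinear form on $X$ with $T(w,w,w)=E_3(w)$.

Decompose $w=w_1+w_2$, with $w_j=(\eta_j,u_j)$, by restricting the Fourier transform of $w$ to
\[
S=\{k:\tfrac23k_0<|k|<\tfrac43k_0\}
\]
and to its complement, respectively. This decomposition is orthogonal for both $\|\cdot\|^2$ and
$I$. No three elements of $S$ have sum zero, so $E_3(w_1)=0$. Writing $r=\|w\|$ and expanding $T$,
we find that
\begin{equation}\label{cubic}
E_3(w)=3T(w_1,w_1,w_2)+O(r\|w_2\|^2),\qquad
\dd E_3[w](w_2)=3T(w_1,w_1,w_2)+O(r\|w_2\|^2).
\end{equation}

\begin{lemma}\label{apriori}
Every $w\in Y\setminus\{0\}$ with $E(w)\le\nu_0I(w)$ satisfies $\|w_2\|\lesssim r^3$ and
$\|\eta\|_{1,\infty}\lesssim r^2$.
\end{lemma}

\begin{proof}
Put $q=Q(w)^{1/2}$. Lemma~\ref{basic}(ii) shows that $q>0$ and $\|w_2\|\lesssim q\lesssim r$.
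Together with the Cauchy--Schwarz inequality, it also gives
\[
\Big(\int_S|\hat p|_z\dk\Big)^2\lesssim\frac1t\int_S\big(t^2+(|k|-k_0)^2\big)|\hat p|_z^2\dk
\lesssim tr^2+\frac{q^2}t
\]
for every $t>0$. Taking $t=q/r$, we obtain
\[
\|\eta_1\|_{1,\infty}+\sup_x|\nabla u_1(x,\cdot)|_z\lesssim(rq)^{1/2}.
\]
Since $\|\eta_2\|_{1,\infty}\lesssim q$, we also have $\|\eta\|_{1,\infty}\lesssim(rq)^{1/2}$. In
each term of $T(w_1,w_1,w_2)$ we estimate one factor belonging to $w_1$ by the last display and the
other two factors in $L^2$, so that $|T(w_1,w_1,w_2)|\lesssim(rq)^{3/2}$. The hypothesis,
\eqref{rem} and \eqref{cubic} now give
\[
q^2\le-E_3(w)-\Er(w)\lesssim(rq)^{3/2}+rq^2+r^3q\lesssim(rq)^{3/2}+r^3q.
\]
Whichever of the last two terms is the larger, it follows that $q\lesssim r^3$, and both estimates
are proved.
\end{proof}

\begin{theorem}\label{key}
Let $F=E-\lambda I$ with $0<\lambda\le\nu_0$. If $w\neq0$ has sufficiently small norm
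(independently of $\lambda$) and satisfies $F(w)=0$ and $\dd F[w]=0$, then
$\nu_0-\lambda\lesssim\|w\|^5$.
\end{theorem}

\begin{proof}
We have $E(w)=\lambda I(w)\le\nu_0I(w)$, so Lemma~\ref{apriori} applies. Let
$v=w_1+2w_2=w+w_2$, which is the tangent at $a=1$ to the curve $aw_1+a^2w_2$. We evaluate the
identity
\[
\dd F[w](v)-4F(w)=0
\]
term by term, writing $F=F_2+E_3+\Er$ with $F_2=\frac12\|\cdot\|^2-\lambda I$. Orthogonality,
\eqref{cubic} and \eqref{rem} give, respectively,
\begin{align*}
\dd F_2[w](v)-4F_2(w)&=-2F_2(w_1),\\
\dd E_3[w](v)-4E_3(w)&=\dd E_3[w](w_2)-E_3(w)=O(r^7),\\
\dd\Er[w](v)-4\Er(w)&=\big(\dd\Er[w](w)-4\Er(w)\big)+\dd\Er[w](w_2)=O(r^8)+O(r^7).
\end{align*}
Hence $F_2(w_1)=O(r^7)$. On the other hand $Q(w_1)\ge0$ and $\|w_1\|^2=r^2-O(r^6)$, so that
\[
F_2(w_1)\ge\frac12\Big(1-\frac\lambda{\nu_0}\Big)\|w_1\|^2\gtrsim(\nu_0-\lambda)r^2
\]
for small $r$. It follows that $\nu_0-\lambda\lesssim r^5$.
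\end{proof}

\end{document}
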